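\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{pdef}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\binf}{\boldsymbol{\infty}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ol}{\overline}

\title{A Short Route to Bi-Free Extreme Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang and Wang determined the bi-free extreme value distribution functions, their domains of attraction, and the bi-freely max-infinitely divisible distribution functions. We give short proofs of all three results. A one-line identity computes the $n$-th bi-free max-convolution power up to a uniform error $1/(n-2)$ in its linearizing transform. The classification of extreme value laws follows by an averaging argument, with no use of infinite divisibility, compactness, or the classical multivariate theory. Convolution roots are constructed as maxima of Poisson processes.
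\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proofs of the main results of Huang and Wang \cite{HW} on bi-free extremes.

Classically, a limit law for normalized componentwise maxima of independent, identically distributed random vectors in the plane is specified by its marginals and one convex function, the Pickands dependence function \cite{HR,Pickands}. The larger class of max-infinitely divisible laws consists of the laws of maxima of Poisson processes \cite{BR}.

Ben Arous and Voiculescu \cite{BV} developed the free analogue of the univariate theory. Voiculescu \cite{V} later computed the bi-free max-convolution and left open the description of its stable and infinitely divisible laws. Huang and Wang settled both questions. They showed that the bi-free extreme value laws are again parametrized by Pickands functions \cite[Theorem 8.2]{HW} and have the classical domains of attraction \cite[Theorem 8.3]{HW}, and they characterized infinite divisibility \cite[Theorem 4.3]{HW}. These are Theorems \ref{stable}, \ref{domain} and \ref{id} below. We know of no proofs of them other than the original ones.

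The original proof of the classification is indirect. A closure theorem, proved by tightness, shows that an extreme value law is infinitely divisible. The characterization of such laws is then converted into a copula representation. From this representation and the univariate theorem on domains of attraction one builds a function on $[1/e,1]^2$. That function is extended to a classical extreme-value copula, to which the de Haan--Resnick--Pickands representation is applied.

Our proof of Theorem \ref{stable} needs none of these steps. The estimate in Lemma \ref{key} expresses the limit law directly through the tail of a copula, and Lemma \ref{tail} exhibits that tail as a limit of averages of concave functions. The same estimate gives the necessary conditions for infinite divisibility. For their sufficiency, the logarithmic series produces a random vector with the required law (Lemma \ref{poisson}). This replaces the rectangle inequalities and the boundary extension of \cite[Lemmas 3.5 and 3.6]{HW}.

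Several ingredients are borrowed. The transform $T_F$, the formula for the roots, and the use of the Lipschitz property to remove the normalizing constants come from \cite{HW}. So do, in substance, the routine passages between conditions (2)--(5) of Theorem \ref{id}. Asymptotic expansions related to Lemma \ref{key} occur at several places in that paper. The device of taking Poisson maxima is that of Balkema and Resnick \cite{BR}. The concavity of the tail of a copula is also known (see \cite{Jaworski} and \cite[Theorem 1]{SS}), but we prove it. No result of \cite{HW} is assumed.

Section 2 fixes the notation and lists the quoted facts. Section 3 contains the three lemmas. Infinite divisibility is treated in Section 4, and extreme values in Section 5, which is independent of Section 4.

\section{Preliminary}

Points of the plane are written $\x=(x_1,x_2)$. Inequalities, suprema and minima are taken componentwise, so that $(\x,\binf)=(x_1,\infty)\times(x_2,\infty)$. A function $f$ is \emph{quasi-monotone} if
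\[f(\y)-f(x_1,y_2)-f(y_1,x_2)+f(\x)\geq0\qquad\text{whenever }\x\leq\y.\]
For a bivariate distribution function $F$ with marginals $F_1,F_2$, put
\[\ol{F_j}=1-F_j,\qquad \ol F=1-F_1-F_2+F,\qquad \cP_F=\{F_1>0\}\times\{F_2>0\}.\]
Here $F_j$ is always evaluated at the $j$-th coordinate. Note that $F=0$ off $\cP_F$. The marginals of a measure $\tau$ on $\R^2$ are denoted by $\tau_1,\tau_2$.

\subsection{Copulas and Dependence Functions}
Let $H$ be a bivariate distribution function. Sklar's theorem \cite{Nelsen} provides random variables $U,V$, each uniform on $(0,1)$, such that
\[\ol H=D(\ol{H_1},\ol{H_2}),\qquad\text{where}\quad D(s,t)=\Pr[U\leq s,\,V\leq t],\quad s,t\geq0.\]
We call $D$ a \emph{survival copula} of $H$ and set $D_r(s,t)=rD(s/r,t/r)$ for $r>0$. Since $U$ and $V$ are uniform,
\begin{equation}\label{lip}
0\leq D_r(s,t)\leq\min\{s,t\},\qquad |D_r(s,t)-D_r(s',t')|\leq|s-s'|+|t-t'|.
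\end{equation}

A \emph{Pickands dependence function} is a convex function $A$ on $[0,1]$ with $\max\{t,1-t\}\leq A(t)\leq1$. It determines, and is determined by, the function
\[\Lambda_A(s,t)=(s+t)\Big[1-A\Big(\frac{s}{s+t}\Big)\Big],\qquad\Lambda_A(0,0)=0,\]
which is homogeneous of degree one on $[0,\infty)^2$ and satisfies $0\leq\Lambda_A(s,t)\leq\min\{s,t\}$. For $u,v\in(0,1]$ define
\[C_A(u,v)=\frac{uv}{1-\Lambda_A(1-u,1-v)},\qquad C_A^*(u,v)=uv\,e^{\Lambda_A(-\log u,-\log v)},\]
and let both functions vanish when $uv=0$. Then $C_A^*$ is the classical extreme-value copula of $A$. The denominator of $C_A$ equals $-1+u+v+(2-u-v)A\big(\frac{1-u}{2-u-v}\big)$, which is how it is written in \cite{HW}.

Pickands functions are introduced in \cite{HW} as the integrals
\begin{equation}\label{rho}
A(t)=\int_{[0,1]}\max\{t(1-y),(1-t)y\}\,d\rho(y),\qquad\int(1-y)\,d\rho=\int y\,d\rho=1,
\end{equation}
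with $\rho$ a positive measure. The two definitions agree, by the following standard computation. Such an integral is clearly convex and obeys the bounds. Conversely, the right derivative $A'$ of a Pickands function increases and lies in $[-1,1]$. So there is a measure $\rho$ of mass $2$ on $[0,1]$ with $\rho([0,y])=1+A'(y)$ for $y<1$, and $\int(t-y)_+\,d\rho=t+A(t)-1$. Taking $t=1$ gives the constraints in \eqref{rho}. The formula follows because its integrand is $(1-t)y+(t-y)_+$.

\subsection{Free Extremes}
A non-degenerate distribution function $F$ on $\R$ is \emph{freely max-stable} if for each $n$ there are $a_n>0$ and $b_n\in\R$ with $(1-n\ol F(a_nx+b_n))_+=F(x)$ for all $x$. We quote two univariate facts.
\begin{enumerate}[\quad(A)]
\item A freely max-stable distribution function is of exponential, Pareto or Beta type. In particular it is continuous \cite[Theorem 6.8]{BV}.
\item Let $G$ be a univariate extreme value distribution function, $H$ a distribution function on $\R$, $a_n>0$ and $b_n\in\R$. Then $H^n(a_nx+b_n)\to G(x)$ for all $x$ if and only if $(1-n\ol H(a_nx+b_n))_+\to(1+\log G(x))_+$ for all $x$ \cite[Theorems 6.11--6.13]{BV}.
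\end{enumerate}
Fact (B) is needed only for Theorem \ref{domain}.

\subsection{Bi-free Max-Convolution}
On the set $\{F>0\}$ define
\[Q_F=\frac{F_1F_2}{F},\qquad T_F=Q_F-F_1-F_2+1.\]
The \emph{bi-free max-convolution} of $F$ and $G$ is the distribution function $K$ with marginals $(F_j+G_j-1)_+$ that satisfies $Q_K=Q_F+Q_G-1$ on $\cP_K\cap\{F>0\}\cap\{G>0\}$ and vanishes elsewhere \cite{V}. We write $H^{[n]}$ for the convolution of $n$ copies of $H$. By induction, $K=H^{[n]}$ is described by
\begin{equation}\label{power}
K_j=(1-n\ol{H_j})_+,\qquad\{K>0\}=\cP_K\cap\{H>0\},\qquad 1-Q_K=n(1-Q_H),
\end{equation}
the last identity holding on $\{K>0\}$. On that set we therefore also have $T_K=nT_H$.

\section{Convolution Powers, Roots and Limits}

Expanding the product on the right shows that, wherever $H>0$,
\begin{equation}\label{identity}
T_H-(1-H)=Q_H-(1-\ol H)=\frac{(H_1-H)(H_2-H)}{H}\geq0.
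\end{equation}
The right side is quadratically small in the marginal tails, and this gives our basic estimate.

\begin{lem}\label{key}
Let $H$ be a bivariate distribution function, $n\geq3$, and $K=H^{[n]}$. Then $\{K>0\}=\cP_K$, and on this set
\[0\leq T_K-n(1-H)=Q_K-(1-n\ol H)\leq\frac1{n-2}.\]
\end{lem}

\begin{proof}
On $\cP_K$ we have $\ol{H_1},\ol{H_2}<1/n$. Hence $H>1-2/n>0$, while $H_1-H\leq\ol{H_2}<1/n$ and $H_2-H\leq\ol{H_1}<1/n$. Multiply \eqref{identity} by $n$ and use \eqref{power}.
\end{proof}

The next lemma constructs laws together with all their roots.

\begin{lem}\label{poisson}
Fix $\bL\in\R^2$. For each finite positive Borel measure $\tau$ on $\R^2$ there is a distribution function $\Phi=\Phi^\tau$ whose marginals are $\Phi_j(x)=(1-\tau_j((x,\infty)))_+$ for $x\geq L_j$ and $0$ for $x<L_j$, and for which
\[\Phi(\x)=\frac{\Phi_1(x_1)\Phi_2(x_2)}{1-\tau((\x,\binf))},\qquad\x\in\cP_\Phi.\]
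Moreover, $(\Phi^{\tau/n})^{[n]}=\Phi^\tau$ for every $n$.
\end{lem}

\begin{proof}
Let $\tau^{\wedge k}$ be the image of the product measure $\tau^{\otimes k}$ under the map that sends $k$ points to their minimum. Superpose independent Poisson processes with the finite intensities $\tau^{\wedge k}/k$, $k\geq1$. The result misses a Borel set $B$ with probability $e^{-\sigma(B)}$, where
\begin{equation}\label{sigma}
\sigma=\sum_{k\geq1}\frac{\tau^{\wedge k}}{k}.
\end{equation}
Let $\mathbf M$ be the supremum of $\bL$ and all points of this process.

For $\x\geq\bL$ put $u_j=\tau_j((x_j,\infty))$ and $w=\tau((\x,\binf))$. The half-planes $\{z_1>x_1\}$, $\{z_2>x_2\}$ and their intersection have $\tau^{\wedge k}$-measures $u_1^k$, $u_2^k$ and $w^k$. Therefore
\[\Pr[M_j\leq x_j]=\exp\Big(-\sum_{k\geq1}\frac{u_j^k}{k}\Big)=(1-u_j)_+.\]
This tends to $1$ as $x_j\to\infty$, so $\mathbf M$ is almost surely finite. If $u_1,u_2<1$, then likewise
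\[\Pr[\mathbf M\leq\x]=\exp\Big(-\sum_{k\geq1}\frac{u_1^k+u_2^k-w^k}{k}\Big)=\frac{(1-u_1)(1-u_2)}{1-w}.\]
Take for $\Phi$ the distribution function of $\mathbf M$. Passing from $\tau$ to $\tau/n$ divides $u_1$, $u_2$ and $w=1-Q_\Phi$ by $n$, so the last assertion follows from \eqref{power}.
\end{proof}

The last lemma is the source of the Pickands function.

\begin{lem}\label{tail}
Let $D$ be a survival copula such that the sequence $(D_n)_{n\in\mathbb N}$ converges pointwise on $(0,1)^2$. Then $D_n\to\Lambda_A$ on $[0,\infty)^2$ for some Pickands dependence function $A$.
\end{lem}

\begin{proof}
Since $D$ is increasing, $\frac n{n+1}D_{n+1}\leq D_r\leq\frac{n+1}nD_n$ for $n\leq r\leq n+1$. Hence $\Lambda=\lim_{r\to\infty}D_r$ exists on $(0,1)^2$. As $D_r(cs,ct)=cD_{r/c}(s,t)$ and $D_r$ vanishes on the axes, the limit exists on all of $[0,\infty)^2$ and is homogeneous of degree one. Now, as $R\to\infty$,
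\[\mathbb E\min\Big\{\frac sU,\frac tV,R\Big\}=\int_0^R\Pr\Big[U\leq\frac sr,\,V\leq\frac tr\Big]dr=\int_0^RD_r(s,t)\frac{dr}r=\big(\Lambda(s,t)+o(1)\big)\log R.\]
The left side is concave in $(s,t)$, so $\Lambda$ is concave. Also $0\leq\Lambda(s,t)\leq\min\{s,t\}$ by \eqref{lip}. Thus $A(t)=1-\Lambda(t,1-t)$ is a Pickands function, and $\Lambda=\Lambda_A$ by homogeneity.
\end{proof}

\section{Characterization of Bi-free Max-Infinite Divisibility}

\begin{pdef}
A bivariate distribution function $F$ is \emph{bi-freely max-infinitely divisible} if for each $n$ it equals $H^{[n]}$ for some distribution function $H$.
\end{pdef}

For such an $F$, Lemma \ref{key} with $n=3$ shows that $\{F>0\}=\{H_1>2/3\}\times\{H_2>2/3\}$, a product of two half-lines bounded from below. The hypothesis on $\{F>0\}$ in the following theorem is therefore necessary for (1).

\begin{thm}[{\cite[Theorem 4.3]{HW}}]\label{id}
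Let $F$ be a bivariate distribution function, not that of a point mass. Suppose that $\{F>0\}$ is a product of two half-lines, open or closed, with left endpoints $L_1,L_2\in\R$. The following are equivalent.
\begin{enumerate}[\quad$(1)$]
\item $F$ is bi-freely max-infinitely divisible.
\item On $\{F>0\}$, the function $-Q_F$ is quasi-monotone and, for $\x\leq\y$,
\[0\leq Q_F(\y)-Q_F(\x)\leq F_1(y_1)-F_1(x_1)+F_2(y_2)-F_2(x_2).\]
\item On $\{F>0\}$, the function $-T_F$ is increasing, continuous from above and quasi-monotone.
\item $T_F=\lambda(1-H)$ on $\{F>0\}$ for some $\lambda\in(0,\infty)$ and some distribution function $H$ on $\R^2$.
\item There is a positive Borel measure $\tau\neq0$ on $\R^2$ such that, for all $\x\in(\bL,\binf)$ and $j=1,2$,
\[\ol{F_j}(x_j)=\tau_j((x_j,\infty)),\qquad F(\x)=\frac{F_1(x_1)F_2(x_2)}{1-\tau((\x,\binf))}.\]
\end{enumerate}
If $\lambda$ and $H$ are as in $(4)$ and $\nu$ is the law with distribution function $H$, then $(5)$ holds with $\tau=\lambda\nu$. Furthermore, $T_F$ extends to $[\bL,\binf)$ so that the identity in $(4)$ persists and $0<T_F(\bL)\leq\lambda$.
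\end{thm}

\begin{proof}
Observe that $Q_F\to1$ and $T_F\to\ol{F_1}(x_1)$ as $x_2\to\infty$, and symmetrically as $x_1\to\infty$.

(1)$\Rightarrow$(3): By Lemma \ref{key}, $-T_F$ is a uniform limit on $\{F>0\}$ of functions $n(H-1)$, where $H$ is a distribution function depending on $n$. All three properties pass to uniform limits.

(2)$\Leftrightarrow$(3): Since $Q_F-T_F=F_1+F_2-1$, the two quasi-monotonicity conditions coincide, and the upper bound in (2) says that $-T_F$ increases. Continuity from above is inherited from $F$. The lower bound in (2) follows from the quasi-monotonicity of $-Q_F$ by letting $y_2\to\infty$, respectively $y_1\to\infty$, in the defining inequality.

(3)$\Rightarrow$(4): By (2), $Q_F$ increases to $1$, so $T_F\leq2$. Put
\[H(\x)=1-\tfrac12\lim_{\epsilon\downarrow0}T_F(x_1+\epsilon,x_2+\epsilon),\qquad\x\geq\bL,\]
and $H=0$ elsewhere. On $[\bL,\binf)$ this function is non-negative, increasing, continuous from above and quasi-monotone, and it tends to $1$ at $\binf$. For a rectangle not contained in $[\bL,\binf)$, the alternating sum of $H$ over the corners is zero, a value of $H$, or an increment of $H$, and so is non-negative. Thus $H$ is a distribution function, and (4) holds with $\lambda=2$.

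(4)$\Rightarrow$(5): Let $\tau=\lambda\nu$. Sending one coordinate to infinity in (4) gives $\ol{F_j}=\lambda\ol{H_j}$ on $(L_j,\infty)$. Hence, at $\x\in(\bL,\binf)$,
\[1-Q_F=\ol{F_1}+\ol{F_2}-T_F=\lambda\ol H=\tau((\x,\binf)).\]

(5)$\Rightarrow$(1): Removing the mass of $\tau$ on $(-\binf,\bL]$ does not affect (5) and leaves total mass at most $2$. Then $F$ agrees on $(\bL,\binf)$ with the function $\Phi^\tau$ of Lemma \ref{poisson}. Both are continuous from above and vanish off $[\bL,\binf)$. So $F=\Phi^\tau=(\Phi^{\tau/n})^{[n]}$ for every $n$.

Finally, extend $T_F$ to $[\bL,\binf)$ as $\lambda(1-H)$. By \eqref{identity} and continuity from above, $\lambda\geq T_F(\bL)\geq1-F(\bL)$. The last quantity is positive because $F$ is not the distribution function of the point mass at $\bL$.
\end{proof}

\begin{remark}
The proof shows that $F(\x)=\exp[-\sigma(\R^2\setminus(-\binf,\x])]$ for $\x\geq\bL$, with $\sigma$ as in \eqref{sigma}. Using the intensity $\sigma/n$ instead produces the distribution function $F^{1/n}$. So $F$ is also classically max-infinitely divisible. This recovers \cite[Theorem 7.1]{HW}, with an explicit exponent measure.
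\end{remark}

\section{Bi-free Extreme Value Laws and Their Domains of Attraction}

A \emph{normalization} is a choice of constants $a_n,c_n>0$ and $b_n,d_n\in\R$ for $n\in\mathbb N$. Given one, we write $\x_n=(x_{1n},x_{2n})=(a_nx_1+b_n,c_nx_2+d_n)$.

\begin{pdef}
A bivariate distribution function $F$ is \emph{bi-free max-stable} if, for some normalization, $F^{[n]}(\x_n)=F(\x)$ for all $n$ and $\x$. Its \emph{bi-free max-domain of attraction} $\mathcal D_{\mathrm{bf}}(F)$ consists of the $H$ such that $H^{[n]}(\x_n)\to F(\x)$ weakly for some normalization. If this set is non-empty, $F$ is a \emph{bi-free extreme value distribution function}. The classical domain $\mathcal D_*(F)$ is defined with the ordinary power $H^n$ in place of $H^{[n]}$.
\end{pdef}

When the limit has continuous marginals, it is continuous. Weak convergence is then the same as pointwise convergence, and it implies pointwise convergence of the marginals. Once the marginals converge, both kinds of powers are governed by the sequence $D_n$.

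\begin{lem}\label{asymp}
Let $H$ have survival copula $D$. Fix a normalization and a point $\x$.
\begin{enumerate}[\quad$(1)$]
\item Suppose that $(1-n\ol{H_j}(x_{jn}))_+\to u_j$ for $j=1,2$. If $u_1u_2=0$, then $H^{[n]}(\x_n)\to0$. Otherwise
\[H^{[n]}(\x_n)=\frac{u_1u_2}{1-D_n(1-u_1,1-u_2)}+o(1).\]
\item Suppose that $H_j^n(x_{jn})\to u_j$ for $j=1,2$. If $u_1u_2=0$, then $H^n(\x_n)\to0$. Otherwise
\[H^n(\x_n)=u_1u_2\,e^{D_n(-\log u_1,-\log u_2)}+o(1).\]
\end{enumerate}
\end{lem}

\begin{proof}
A distribution function is dominated by its marginals, so we may assume $u_1u_2>0$. Then $n\ol{H_j}(x_{jn})\to s_j$, where $s_j=1-u_j$ in (1) and $s_j=-\log u_j$ in (2). By \eqref{lip},
\[n\ol H(\x_n)=D_n\big(n\ol{H_1}(x_{1n}),n\ol{H_2}(x_{2n})\big)=D_n(s_1,s_2)+o(1).\]
In case (1), $\x_n\in\cP_{H^{[n]}}$ for large $n$, and Lemma \ref{key} gives $Q_{H^{[n]}}(\x_n)=1-D_n(s_1,s_2)+o(1)$. This proves the claim, as $1-D_n(s_1,s_2)\geq u_1>0$. In case (2), the sequence $n(1-H(\x_n))=s_1+s_2-D_n(s_1,s_2)+o(1)$ is bounded, so it differs from $-n\log H(\x_n)$ by $o(1)$.
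\end{proof}

We can now classify the limit laws.

\begin{thm}[{\cite[Theorem 8.2]{HW}}]\label{stable}
For a bivariate distribution function $F$ whose marginals are freely max-stable, the following are equivalent.
\begin{enumerate}[\quad$(1)$]
\item $F$ is bi-free max-stable.
\item $F\in\mathcal D_{\mathrm{bf}}(F)$.
\item $F$ is a bi-free extreme value distribution function.
\item $F=C_A(F_1,F_2)$ for some Pickands dependence function $A$.
\end{enumerate}
In this case $A$ is unique.
\end{thm}

\begin{proof}
The definitions give (1)$\Rightarrow$(2)$\Rightarrow$(3). By fact (A), the pair $(F_1(x_1),F_2(x_2))$ takes every value in $(0,1)^2$. In particular, (4) determines $\Lambda_A$ on $(0,1)^2$, and hence determines $A$.

(3)$\Rightarrow$(4): Suppose that $H^{[n]}(\x_n)\to F(\x)$, and let $D$ be a survival copula of $H$. Lemma \ref{asymp}(1), with $u_j=F_j(x_j)$, shows that
\[F=\lim_{n\to\infty}\frac{F_1F_2}{1-D_n(\ol{F_1},\ol{F_2})}\qquad\text{on }\cP_F.\]
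This limit is at least $F_1F_2>0$, so $D_n$ converges on $(0,1)^2$. By Lemma \ref{tail}, $D_n\to\Lambda_A$ on $[0,\infty)^2$ for some Pickands function $A$. Thus $F=C_A(F_1,F_2)$ on $\cP_F$, and both sides vanish elsewhere.

(4)$\Rightarrow$(1): By the stability of the marginals, there is a normalization with $(1-n\ol{F_j}(x_{jn}))_+=F_j(x_j)$ for $j=1,2$. If $\x\notin\cP_F$, then $F^{[n]}(\x_n)=0=F(\x)$. If $\x\in\cP_F$, then $\ol{F_j}(x_{jn})=\ol{F_j}(x_j)/n<1$, so $F(\x_n)>0$ by (4). Now \eqref{power} and homogeneity give
\[1-Q_{F^{[n]}}(\x_n)=n\Lambda_A\big(\ol{F_1}(x_1)/n,\ol{F_2}(x_2)/n\big)=\Lambda_A\big(\ol{F_1}(x_1),\ol{F_2}(x_2)\big)=1-Q_F(\x).\]
Since the marginals also agree, $F^{[n]}(\x_n)=F(\x)$.
\end{proof}

Non-degeneracy of the marginals matters only for uniqueness. If a marginal were allowed to be a point mass, then $F=F_1F_2=C_A(F_1,F_2)$ for every $A$, and the proof of (4)$\Rightarrow$(1) would apply unchanged.

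Every Pickands function occurs in Theorem \ref{stable}, with any freely max-stable marginals. This is a consequence of the following fact from \cite[Example 5.5]{HW}.

\begin{prop}\label{copula}
For every Pickands dependence function $A$, the function $C_A$ is a copula.
\end{prop}

\begin{proof}
With $\rho$ as in \eqref{rho}, we have $\Lambda_A(s,t)=\int\min\{s(1-y),ty\}\,d\rho(y)$. Let $\tau$ be the image of $dr\,d\rho(y)$ on $(0,1]\times[0,1]$ under
\[(r,y)\mapsto\Big(\Big(1-\frac r{1-y}\Big)_+,\Big(1-\frac ry\Big)_+\Big),\qquad\text{where } r/0=\infty.\]
For $u,v\in[0,1]$, the first coordinate exceeds $u$ exactly when $r<(1-u)(1-y)$, and the second exceeds $v$ exactly when $r<(1-v)y$. Hence $\tau_j((u,\infty))=1-u$ and $\tau((u,\infty)\times(v,\infty))=\Lambda_A(1-u,1-v)$. So, for $\bL=\mathbf 0$, the distribution function $\Phi^\tau$ has uniform marginals and equals $C_A$ on $[0,1]^2$.
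\end{proof}

We finish by comparing the two domains of attraction.

\begin{thm}[{\cite[Theorem 8.3]{HW}}]\label{domain}
Let $G_1,G_2$ be univariate extreme value distribution functions, let $F_j=(1+\log G_j)_+$, and let $A$ be a Pickands dependence function. Put $G=C_A^*(G_1,G_2)$ and $F=C_A(F_1,F_2)$. Then $\mathcal D_*(G)=\mathcal D_{\mathrm{bf}}(F)$, with the same normalizations.
\end{thm}

\begin{proof}
Fix $H$, a survival copula $D$ of $H$, and a normalization. Each of the statements $H^{[n]}(\x_n)\to F(\x)$ and $H^n(\x_n)\to G(\x)$ implies the corresponding convergence of marginals, and these two marginal conditions are equivalent by fact (B). We may thus assume both.

The functions $F_j$ and $G_j$ are continuous, and $D_n=\Lambda_A=0$ on the axes. So Lemma \ref{asymp} shows that the first statement is equivalent to $D_n\to\Lambda_A$ on $(0,1)^2$, and the second to $D_n\to\Lambda_A$ on $(0,\infty)^2$. These conditions are equivalent by Lemma \ref{tail}, since $A$ is determined by the values of $\Lambda_A$ on $(0,1)^2$.
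\end{proof}

\begin{thebibliography}{9}

\bibitem{BR} A. A. Balkema and S. I. Resnick, \emph{Max-infinite divisibility}, J. Appl. Probab. \textbf{14} (1977), 309--319.

\bibitem{BV} G. Ben Arous and D. V. Voiculescu, \emph{Free extreme values}, Ann. Probab. \textbf{34} (2006), 2037--2059.

\bibitem{HR} L. de Haan and S. I. Resnick, \emph{Limit theory for multivariate sample extremes}, Z. Wahrsch. Verw. Gebiete \textbf{40} (1977), 317--337.

\bibitem{HW} H.-W. Huang and J.-C. Wang, \emph{Bi-free extreme values}, arXiv:1811.10007 (2018). Statement numbers refer to this version.

\bibitem{Jaworski} P. Jaworski, \emph{On uniform tail expansions of multivariate copulas and wide convergence of measures}, Appl. Math. (Warsaw) \textbf{33} (2006), 159--184.

\bibitem{Nelsen} R. B. Nelsen, \emph{An Introduction to Copulas}, 2nd ed., Springer, New York, 2006.

\bibitem{Pickands} J. Pickands III, \emph{Multivariate extreme value distributions}, Bull. Inst. Internat. Statist. \textbf{49} (1981), 859--878.

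\bibitem{SS} K. F. Siburg and C. Strothmann, \emph{Multivariate tail dependence and local stochastic dominance}, arXiv:2210.06842 (2022).

\bibitem{V} D.-V. Voiculescu, \emph{Free probability for pairs of faces IV: bi-free extremes in the plane}, arXiv:1505.05020 (2015).

\end{thebibliography}

\end{document}
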